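\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\UU}{\mathbb U}
\newcommand{\CK}{\mathcal K}
\newcommand{\bK}{\mathbf K}
\newcommand{\CC}{\mathcal C^{+,s}}
\newcommand{\CL}{\mathcal L_1^{+,s}}
\newcommand{\CN}{\mathcal N}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CS}{\mathcal S}
\newcommand{\CE}{\mathcal E}
\newcommand{\WW}{\mathcal W_2}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
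\numberwithin{equation}{section}

\title[LDP for networks with non-Gaussian weights]{LDP for the covariance process in fully connected neural networks with non-Gaussian weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle (LDP), in the uniform topology, for the covariance process and the rescaled output of a deep fully connected network with independent sub-Gaussian weights. The theorem covers all bounded centered weight distributions, together with activations of linear growth such as ReLU. At width $N$, the rate function keeps track of neurons of size $1$, $N^{1/4}$ and $N^{1/2}$. For sublinear activations, the rate function of the covariance depends on the weights between hidden layers only through their variances. For ReLU and a Gaussian first layer, it equals the Gaussian rate function only if these weights are Gaussian. We also find the optimal regularity condition on the activation for Gaussian networks, and we derive posterior LDPs in the infinite-width and mean-field regimes.
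\end{abstract}

\maketitle

\section{Introduction}

A randomly initialized neural network of fixed depth approaches a Gaussian process as its hidden layers become wide. This observation goes back to Neal \cite{Neal}, and it is now known to require very little of the weights \cite{Hanin,Celli,GKRo,BD}. The reason is that the conditional covariance of each layer concentrates around a deterministic kernel. Past the first layer, this kernel depends on the weight distribution only through its variance.

The large deviations of these conditional covariances govern the Bayesian posterior in the mean-field scaling \cite{ABH,PTZ}. For finitely many inputs they were studied in \cite{MPT,Vogel}. Andreis, Bassetti and Hirsch \cite{ABH} proved a functional LDP for activations with $\s(s)^2\le A(1+|s|^r)$, $r<2$. Macci, Pacchiarotti, Papagiannouli, Torrisi and Trevisan \cite{MPPTT} then obtained a functional LDP for the output under any Lipschitz activation, and Bassetti, De Palma and Ladelli \cite{BDL} treated convolutional networks on finite input sets. All these LDPs assume Gaussian weights. That assumption makes the covariances a Markov chain in the layer index, and the proofs rest on this property. The non-Gaussian case is raised as an open problem in \cite[Section 3.4]{ABH}.

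Here we prove the functional LDP without Gaussianity and with linear growth allowed. The result applies, for instance, to a ReLU network of any depth with uniform or Rademacher weights.

The difficulty is that, at a cost of order $N$, a single neuron can take a value of order $\sqrt N$. If the activation grows linearly, the central limit theorem then fails in the next layer. Moreover, the cost of creating such a neuron depends on much more than the covariance of the preceding layer. We therefore describe a layer by three measures, which record the neurons of size $1$, $N^{1/4}$ and $N^{1/2}$. The main step is to show that these three scales suffice. Every configuration of neurons, however many scales it involves, can be encoded by such a triple, and the triple can be realized at every large width at no greater cost.

One consequence is that the universality of the Gaussian limit extends to large deviations for some activations and not for others. For $\tanh$, the law of the weights between hidden layers has no effect on the rate function of the covariance, once the variances are fixed. For ReLU, every departure from Gaussianity is visible in it.

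Our contributions are the following.
\begin{enumerate}
\item \textbf{Theorem~\ref{thm:main}} is a joint functional LDP for the covariance process and the rescaled output under sub-Gaussian priors, with a variational formula for the rate function.
\item \textbf{Theorem~\ref{thm:univ}} proves universality for all continuous sublinear activations. \textbf{Theorem~\ref{thm:relu}} shows that for ReLU it fails for every non-Gaussian law covered by Theorem~\ref{thm:main}.
\item \textbf{Proposition~\ref{prop:sharp}} shows that neither of our two conditions on the activation can be removed. In particular, the LDP of \cite{ABH} does not extend to all continuous activations with $r=2$.
\item \textbf{Proposition~\ref{prop:post}} gives the corresponding posterior LDPs.
\end{enumerate}

Section~\ref{sec:model} sets up the model, Section~\ref{sec:ldp} states the results and compares them with earlier work, and Section~\ref{sec:post} deals with the posterior. The tools are stated in Section~\ref{sec:tools} and used in Section~\ref{sec:main} to prove the theorems. Section~\ref{sec:add} contains the remaining proofs. The appendix lists the standard results that we quote.

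\section{The neural network and the covariance process}\label{sec:model}

\subsection{Fully connected networks with sub-Gaussian priors}
Fix a compact set $\UU\subset\R^{N_0}$ and a number $L\ge1$ of hidden layers. For $x\in\UU$, the pre-activations $h^{(\ell)}(x)\in\R^{N_\ell}$ are
\[
h^{(1)}(x)=\frac{W^{(0)}x}{\sqrt{N_0}},\qquad
h^{(\ell+1)}(x)=\frac{W^{(\ell)}\s(h^{(\ell)}(x))}{\sqrt{N_\ell}},\quad \ell=1,\dots,L .
\]
Here $W^{(\ell)}$ is an $N_{\ell+1}\times N_\ell$ matrix and $\s:\R\to\R$ acts on each coordinate. As in \cite{ABH,MPPTT}, we work with zero biases. Our hypotheses are as follows.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \textbf{Sub-Gaussian prior}: all weights are independent. For $\ell=0,\dots,L$, the entries of $W^{(\ell)}$ have a common law $\mu_\ell$ with mean zero and variance $\la_\ell^{-1}\in(0,\infty)$, and for some $C<\infty$,
\[
\La_\ell(s):=\log\int e^{sw}\mu_\ell(dw)\le Cs^2,\qquad s\in\R .
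\]
\item\label{H2} \textbf{Regularity of the activation}: for every $\eps>0$ there is $C_\eps<\infty$ such that
\[
|\s(s)-\s(t)|\le\eps(1+|s|+|t|)+C_\eps|s-t|,\qquad s,t\in\R .
\]
\item\label{H3} \textbf{Infinite width}: $N_\ell/N\to m_\ell\in(0,\infty)$ as $N\to\infty$ for $\ell=1,\dots,L$. The dimensions $N_0$ and $N_{L+1}=D$ do not depend on $N$.
\item\label{H4} \textbf{Limits at infinity}: for $s=\pm1$, and hence for all $s\in\R$, there exist finite limits
\[
\hat\s(s):=\lim_{t\to+\infty}\frac{\s(ts)}t,\qquad
\hat\La_\ell(s):=\lim_{t\to+\infty}\frac{\La_\ell(ts)}{t^2},\quad \ell=0,\dots,L .
\]
\end{enumerate}

\begin{remark}\label{rem:hyp}
Condition \ref{H2} implies that $\s$ is continuous and grows at most linearly. It holds for Lipschitz functions. It also holds for every continuous $\s$ for which $\hat\s$ exists, because $\s-\hat\s$ is then within $\eps(1+|s|)$ of a compactly supported Lipschitz function. Hence \ref{H2} and \ref{H4} allow ReLU, leaky ReLU, GELU and softplus, as well as every continuous $\s$ with $\s(s)=o(|s|)$.

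As for the weights, every nondegenerate bounded centered law is allowed, with $\hat\La_\ell=0$. So are centered Gaussian laws, for which $\hat\La_\ell=\La_\ell$, and their finite mixtures.
\end{remark}

\subsection{The covariance process and the chain of configurations}
Given layer $\ell$, each neuron of layer $\ell+1$ has covariance function
\[
\CK^{\ell+1}_N(x,x')=\frac1{\la_\ell N_\ell}\sum_{i=1}^{N_\ell}\s(h_i^{(\ell)}(x))\,\s(h_i^{(\ell)}(x')),\qquad \ell=1,\dots,L .
\]
It belongs to the space $\CC$ of continuous, symmetric, positive semidefinite kernels on $\UU^2$, which we equip with the supremum norm. We study
\[
\bK_N:=(\CK_N^2,\dots,\CK_N^{L+1})\in(\CC)^L,\qquad f_N:=N^{-1/2}h^{(L+1)}\in C(\UU,\R^D).
\]

Fix a finite set $F\subset\UU$ with $P$ points. Restricted to $F$, a neuron is a vector in $\R^P$ and a layer is a \emph{configuration}, that is, a finite sequence $z=(z_1,\dots,z_n)$ in $\R^P$. We write $|\cdot|$ for Euclidean norms and $u^{\otimes2}=uu^\top$, and we set
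\[
\|z\|_N^2=\frac1N\sum_i|z_i|^2,\qquad
d_N(z,z')=\min_\tau\|(z_{\tau(i)})_i-z'\|_N,\qquad
\kappa_\ell(z)=\frac1{\la_\ell N_\ell}\sum_i\s(z_i)^{\otimes2},
\]
where $\tau$ ranges over permutations. Thus $\kappa_\ell(h^{(\ell)})$ is the restriction of $\CK_N^{\ell+1}$ to $F^2$. Two facts will be used throughout.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{The configurations $h^{(1)},\dots,h^{(L+1)}$ form a Markov chain. Given $h^{(\ell)}=y$, the entries of $h^{(\ell+1)}$ are independent copies of
\[
X^\ell(y)=N_\ell^{-1/2}\sum_jW_j\,\s(y_j),\qquad W_j\overset{iid}\sim\mu_\ell .
\]
This conditional law, denoted by $\PP_y$, is unchanged if the entries of $y$ are permuted.}
\item\label{F2} \emph{On each ball $\{\|z\|_N\le R\}$ of configurations of length $N_\ell$, the maps $z\mapsto\s(z)$ and $z\mapsto\kappa_\ell(z)$ are bounded and uniformly continuous for $\|\cdot\|_N$, uniformly in $N$.}
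\end{enumerate}
Fact \ref{F2} holds because \ref{H2} and Minkowski's inequality give
\[
\|\s(z)-\s(z')\|_N\le\eps\big(\sqrt{PN_\ell/N}+\|z\|_N+\|z'\|_N\big)+C_\eps\|z-z'\|_N .
\]
We use the notation of \ref{F1} for $\ell=0$ as well. In that case $y$ plays no role and
\[
X^0=\sum_{j=1}^{N_0}W_j\,a_j^0,\qquad a^0_j=(x_j/\sqrt{N_0})_{x\in F}\in\R^P .
\]
The law of $X^0$ is denoted by $\gamma_0$.

\section{LDP for the covariance process}\label{sec:ldp}

Section~\ref{ss:profiles} constructs the rate function and Section~\ref{ss:main} states the LDP. Section~\ref{ss:univ} discusses how the rate function depends on the prior.

\subsection{Profiles and their cost}\label{ss:profiles}
We keep $F$ fixed. Let $\mathcal P_2$ be the set of probability measures on $\R^P$ with finite second moment, and let $\WW$ be the quadratic Wasserstein distance on it. We write $H(\cdot|\cdot)$ for relative entropy, $g_\#$ for push-forward by $g$, and $g^*(z)=\sup_\theta\{\theta\cdot z-g(\theta)\}$.

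\begin{definition}
A \emph{profile} is a triple $\pi=(\nu,\eta,\alpha)$ of measures on $\R^P$ such that $\nu\in\mathcal P_2$, $\eta$ is a finite non-negative measure with finite support, and $\alpha$ is a finite, possibly empty, sum of unit Dirac masses.
\end{definition}

A profile describes a layer with $\alpha(\{a\})$ neurons near $\sqrt N a$, which we call \emph{hubs}, and about $\sqrt N\,\eta(\{a\})$ \emph{intermediate} neurons near $N^{1/4}a$. The remaining neurons form the \emph{bulk} and have empirical distribution close to $\nu$. Each of the three groups contributes to the covariance at order one.

For a profile $\pi$ at layer $\ell\in\{1,\dots,L\}$, apply the activation and set
\[
\bar\nu=m_\ell\,(\s/\sqrt{m_\ell})_\#\nu,\qquad
\bar\eta=(\hat\s/\sqrt{m_\ell})_\#\eta,\qquad
\bar\alpha=(\hat\s/\sqrt{m_\ell})_\#\alpha .
\]
At layer $0$ we use a fixed symbol $\pi_0$, for which $\bar\nu=\bar\eta=0$ and $\bar\alpha=\sum_{j\le N_0}\delta_{a_j^0}$. For $\ell=0,\dots,L$ and $\theta\in\R^P$, define
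\begin{align*}
Q_\ell[\pi]&=\la_\ell^{-1}\int u^{\otimes2}\,(\bar\nu+\bar\eta+\bar\alpha)(du),\\
\Psi_\ell[\pi](\theta)&=\int\frac{(\theta\cdot u)^2}{2\la_\ell}\,\bar\nu(du)+\int\La_\ell(\theta\cdot u)\,\bar\eta(du)+\int\hat\La_\ell(\theta\cdot u)\,\bar\alpha(du),\\
\Phi_\ell[\pi](\theta)&=\int\La_\ell(\theta\cdot u)\,\bar\nu(du)+\int\hat\La_\ell(\theta\cdot u)\,(\bar\eta+\bar\alpha)(du).
\end{align*}
Writing $\bar\alpha=\sum_j\delta_{a_j}$, let $\gamma_\ell[\pi]$ be the law of
\[
G+\sum_jW_ja_j,\qquad G\sim\CN\Big(0,\ \la_\ell^{-1}\int u^{\otimes2}(\bar\nu+\bar\eta)(du)\Big),\quad W_j\sim\mu_\ell,
\]
with all variables independent. In particular $\gamma_0[\pi_0]=\gamma_0$.

The cost of passing from $\pi$ at layer $\ell$ to $\pi'=(\nu',\eta',\alpha')$ at layer $\ell+1$ is
\begin{equation}\label{eq:cost}
S_\ell(\pi'|\pi)=m_{\ell+1}H\big(\nu'\,\big|\,\gamma_\ell[\pi]\big)+\int\Psi_\ell[\pi]^*\,d\eta'+\int\Phi_\ell[\pi]^*\,d\alpha' .
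\end{equation}
For profiles $\bpi=(\pi_1,\dots,\pi_L)$ and $f=(f_1,\dots,f_D)\in(\R^P)^D$, put
\[
\CS(\bpi,f)=\sum_{\ell=0}^{L-1}S_\ell(\pi_{\ell+1}|\pi_\ell)+\sum_{d=1}^D\Phi_L[\pi_L]^*(f_d),\qquad
\Xi(\bpi,f)=\big(Q_1[\pi_1],\dots,Q_L[\pi_L],f\big).
\]
Finally, for $\xi=(K_2,\dots,K_{L+1},f)$ with positive semidefinite $P\times P$ matrices $K_\ell$, let
\begin{equation}\label{eq:JF}
\CJ_F(\xi)=\lim_{\delta\downarrow0}\ \inf\big\{\CS(\bpi,f'):\ |\Xi(\bpi,f')-\xi|<\delta\big\}.
\end{equation}

\subsection{Large deviations in $\CC$ and in $\CL$}\label{ss:main}

\begin{theorem}[LDP for sub-Gaussian weights]\label{thm:main}
Assume \ref{H1}--\ref{H4}. Then $(\bK_N,f_N)$ satisfies the LDP on $(\CC)^L\times C(\UU,\R^D)$ with speed $N$ and good rate function
\[
\CJ(K,f)=\sup_{F\subset\UU\text{ finite}}\CJ_F(K|_F,f|_F).
\]
In particular, $\bK_N$ satisfies the LDP on $(\CC)^L$ with speed $N$ and good rate function $\CI=\CJ(\cdot,0)$.
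\end{theorem}

Let $\CL$ be the cone of non-negative symmetric trace-class operators on $L^2(\UU)$, with the trace norm. The map sending a kernel in $\CC$ to its integral operator in $\CL$ is continuous \cite[Section 7.1]{ABH}. By the contraction principle, each LDP for $\bK_N$ in this paper therefore gives an LDP on $(\CL)^L$.

\subsection{Universality and its failure}\label{ss:univ}
For a probability measure $\gamma$ on $\R^P$, consider the Cram\'er transform
\[
I_\la(K|\gamma)=\sup_{A=A^\top}\Big\{\tr(AK)-\log\int e^{\s(z)^\top A\,\s(z)/\la}\,\gamma(dz)\Big\},
\]
and set
\[
\CI^G_F(K_2,\dots,K_{L+1})=m_1I_{\la_1}(K_2|\gamma_0)+\sum_{\ell=2}^Lm_\ell\,I_{\la_\ell}\big(K_{\ell+1}\,\big|\,\CN(0,K_\ell)\big),\qquad
\CI^G(K)=\sup_F\CI_F^G(K|_F).
\]
This function depends on $\mu_1,\dots,\mu_L$ only through their variances. The next theorem does not need \ref{H4}.

\begin{theorem}[Universality]\label{thm:univ}
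Assume \ref{H1}--\ref{H3} and one of the following conditions:
\begin{enumerate}[label=\rm(\alph*)]
\item $\s(s)=o(|s|)$ as $|s|\to\infty$;
\item $\mu_1,\dots,\mu_{L-1}$ are Gaussian.
\end{enumerate}
Then $\bK_N$ satisfies the LDP on $(\CC)^L$ with speed $N$ and good rate function $\CI^G$.
\end{theorem}

Thus $\CI^G$ is the rate function of the network whose weights between hidden layers are Gaussian. For ReLU, condition (b) is also necessary.

\begin{theorem}[Non-universality for ReLU]\label{thm:relu}
Assume \ref{H1}--\ref{H4} with $\s(s)=s_+$, $L\ge2$ and $\mu_0$ Gaussian. Suppose that $\UU$ contains two linearly independent vectors. Then $\CI=\CI^G$ if and only if $\mu_1,\dots,\mu_{L-1}$ are all Gaussian.
\end{theorem}

Both conditions on the activation are needed.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $N_0=1$ and $\mu_0=\CN(0,1)$, let all hidden widths equal $N$, and let all variances equal $1$.
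\begin{enumerate}[label=\rm(\roman*)]
\item Let $L=1$, $\UU=[-1,1]$, and let $\s$ be continuous. Then $\CK^2_N$ satisfies an LDP on $\CC$ with speed $N$ and a good rate function if and only if \ref{H2} holds. For $\s(s)=s\sin s$, there is no such LDP on $\CL$ either.
\item Let $L=2$, $\UU=\{1\}$ and $\mu_1=\frac12(\delta_{-1}+\delta_1)$. There is a Lipschitz activation for which $(\CK_N^2,\CK_N^3)$ satisfies no LDP with speed $N$.
\end{enumerate}
\end{proposition}

\subsection{Literature review and comparison}
Theorems 3.2 and 3.3 of \cite{ABH} concern Gaussian weights and $r<2$, and the second one also requires $\s$ to be Lipschitz. Theorem~\ref{thm:univ}(a) gives the LDP in the uniform topology for all sub-Gaussian weights and all continuous sublinear activations. Where both results apply, the rate functions agree by uniqueness. The same paper anticipates an extension to $r=2$ and asks whether the Lipschitz condition is optimal. Theorem~\ref{thm:univ}(b) and Proposition~\ref{prop:sharp}(i) settle both points: the extension fails for general continuous $\s$, and the optimal condition in the uniform topology is \ref{H2}.

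The closest later results are \cite{MPPTT} and \cite{BDL}, both for Gaussian weights. The first also allows $m_\ell=\infty$, which we do not consider. The second works on finite input sets and assumes that $\s$ is continuous and Lipschitz up to an error $o(|s|)$, a condition that implies \ref{H2}. Theorem~\ref{thm:univ}(b) is only a modest extension of these works, and its proof uses the exponential equivalence argument of \cite{MPPTT}. To our knowledge, Theorems~\ref{thm:main}, \ref{thm:univ}(a) and \ref{thm:relu} have no earlier counterpart for deep non-Gaussian networks. The results in \cite{Hanin,Celli,GKRo,BD} concern the Gaussian limit and the speed of convergence to it. Proposition~\ref{prop:sharp}(ii) shows that the Lipschitz assumption, which suffices in the Gaussian case, is no longer enough for Rademacher weights.

Several ideas come from other work. Exponential tightness through operator norms is taken from \cite{ABH}, and the passage from finite input sets to $\UU$ follows \cite{MPPTT}. Separating coordinates by size, with a special role for $\sqrt N$ coordinates of relative size $N^{-1/4}$, is inspired by the large deviations of the top eigenvalue of sub-Gaussian Wigner matrices \cite{AGH,CDG}. Averages of the form $\int\La(\theta u)\nu(du)$ appear in the large deviations of weighted sums \cite{GKR}. Laws of the form $G+\sum_jW_ja_j$ appear for projections of the cube in \cite{JKP}.

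We do not treat weights with tails heavier than Gaussian, and we do not know whether the existence of $\hat\La_\ell$ can be dropped from Theorem~\ref{thm:main}.

\section{LDP under the posterior distribution}\label{sec:post}

Given finitely many training pairs $(x_p,\mathbf y_p)\in\UU\times\R^D$ and $\beta>0$, let
\[
\CE(f)=\frac\beta2\sum_p|f(x_p)-\mathbf y_p|^2 .
\]
Under a Gaussian likelihood, the posterior has density proportional to $e^{-\CE(h^{(L+1)})}$ with respect to the prior. In the mean-field parametrization, the density is proportional to $e^{-N\CE(f_N)}$. In \cite[Section 4]{ABH} the last layer is integrated out by a Gaussian computation. This is not available here, and we use the joint LDP instead.

\begin{proposition}[Posterior LDPs]\label{prop:post}
Assume \ref{H1}--\ref{H4}. Under the posterior, $\bK_N$ satisfies the LDP on $(\CC)^L$ with speed $N$ and good rate function $\CI$. Under the mean-field posterior, it satisfies the LDP with speed $N$ and good rate function
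\[
\CI_{mf}(K)=\inf_f\{\CJ(K,f)+\CE(f)\}-\inf_{K',f}\{\CJ(K',f)+\CE(f)\}.
\]
\end{proposition}

\begin{proof}
By Jensen's inequality,
\[
\exp\Big(-\frac\beta2\sum_p\big(D\,\CK_N^{L+1}(x_p,x_p)+|\mathbf y_p|^2\big)\Big)\le\E\big[e^{-\CE(h^{(L+1)})}\,\big|\,\bK_N\big]\le1 .
\]
Since $\bK_N$ is tight, the normalizing constants stay bounded away from zero. The density of the posterior law of $\bK_N$ with respect to its prior law is therefore bounded above, and locally bounded away from zero, uniformly in $N$. Such a density changes neither large deviation bound.

For the second claim, $\CE$ is continuous and non-negative. Apply \ref{A:tilt} to $(\bK_N,f_N)$ and then the contraction principle.
\end{proof}

\section{Main ingredients for the proofs}\label{sec:tools}

The results of this section are proved in Section~\ref{sec:add}. We often suppress the dependence on $N$. All statements about sequences remain valid along subsequences. The constants $C$ and $C_\eps$ do not depend on $N$ and may change from line to line.

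\subsection{Exponential tightness and reduction to local estimates}

\begin{proposition}\label{prop:tight}
Assume \ref{H1}--\ref{H3}. Then $(\bK_N,f_N)$ is exponentially tight in $(\CC)^L\times C(\UU,\R^D)$. Moreover, for each finite $F$, each $0\le\ell\le L$ and all $R,M<\infty$, there is $R'<\infty$ such that, for large $N$,
\begin{equation}\label{eq:norm}
\sup_{\|y\|_N\le R}\PP_y\big(\|h^{(\ell+1)}\|_N>R'\big)\le e^{-MN}.
\end{equation}
\end{proposition}

Let $\Xi_N$ be the restriction of $(\bK_N,f_N)$ to $F$. Define
\[
\overline{\mathsf p}(\xi)=\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\log\PP(|\Xi_N-\xi|<\delta),
\]
and define $\underline{\mathsf p}(\xi)$ in the same way with $\liminf$. By Proposition~\ref{prop:tight}, \ref{A:local} and \ref{A:proj}, the joint LDP in Theorem~\ref{thm:main} follows once we show that
\begin{equation}\label{eq:local}
\overline{\mathsf p}(\xi)\le-\CJ_F(\xi)\le\underline{\mathsf p}(\xi)\qquad\text{for all $F$ and $\xi$.}
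\end{equation}
The same reduction applies to Theorem~\ref{thm:univ}, with $\bK_N|_F$ and $\CI_F^G$ in place of $\Xi_N$ and $\CJ_F$.

\subsection{From configurations to profiles}
Given a configuration $z$ and integers $0\le k\le q$, which we call \emph{cuts}, set
\[
\alpha(z)=\sum_{i\le k}\delta_{z_i/\sqrt N},\qquad
\eta(z)=\frac1{\sqrt N}\sum_{k<i\le q}\delta_{z_i/N^{1/4}} .
\]
The entries with $k<i\le q$ need not have size $N^{1/4}$, and the mass and support of $\eta(z)$ may diverge with $N$. This is how a single measure absorbs all intermediate scales.

\begin{definition}\label{def:rep}
Let $1\le\ell\le L$, $k=k_N\le q=q_N=o(N)$ and $\nu\in\mathcal P_2$. A sequence $z=z^N$ of configurations of length $N_\ell$ is \emph{$(k,q,\nu)$-split} if
\[
\sup_N\|z\|_N<\infty,\qquad \max_{i>k}|z_i|=o(\sqrt N),\qquad
\WW\Big(\frac1{N_\ell-q}\sum_{i>q}\delta_{z_i},\,\nu\Big)\to0 .
\]
A sequence of profiles $\pi_N$ \emph{represents} a sequence $y=y^N$ with cuts $k,q$ if, for some $\nu$ and some $(k,q,\nu)$-split sequence $z$,
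\[
\|y-z\|_N\to0,\qquad \pi_N=(\nu_N,\eta(z),\alpha(z)),\qquad \WW(\nu_N,\nu)\to0 .
\]
At layer $0$ we agree that $\pi_0$ represents the input, with cuts $k=q=N_0$.
\end{definition}

\begin{lemma}\label{lem:split}
Assume \ref{H3} and fix $R<\infty$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is $\eps_N\to0$ such that the set $\{\|z\|_N\le R\}$ of configurations of length $N_\ell$ is covered by $e^{o(N)}$ balls of $d_N$-radius $\eps_N$, with centers in this set.
\item For $\ell=1,\dots,L$, let $z^\ell$ be a sequence of configurations of length $N_\ell$, with $\|z^\ell\|_N\le R$ and entries ordered by decreasing norm. Along a subsequence, there are common cuts $k\le q$ with $q=o(N)$ and $kq=o(N)$ such that each $z^\ell$ is $(k,q,\nu_\ell)$-split for some $\nu_\ell\in\mathcal P_2$.
\end{enumerate}
\end{lemma}

\subsection{Conditional limit theorems for one layer}
The first lemma shows that a profile determines the law of a neuron of the next layer at all three scales.

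\begin{lemma}[One neuron]\label{lem:one}
Assume \ref{H1}--\ref{H4}. Let $0\le\ell\le L$ and let $\pi_N$ represent $y$ with cuts $k,q$. Put $X=X^\ell(y)$ and $\La_X(\theta)=\log\E e^{\theta\cdot X}$.
\begin{enumerate}[label=\rm(\roman*)]
\item The matrices $\Cov(X)$ are bounded and $\Cov(X)-Q_\ell[\pi_N]\to0$. The bounded Lipschitz distance between the law of $X$ and $\gamma_\ell[\pi_N]$ tends to zero.
\item Let $\eps>0$ and $r_N=o(\sqrt N)$. For all large $N$,
\begin{align}
\big|\La_X(\theta)-\sqrt N\,\Psi_\ell[\pi_N](\theta/N^{1/4})\big|&\le\eps|\theta|^2+C_\eps k\qquad\text{for }|\theta|\le r_N,\label{eq:Psi}\\
\big|\La_X(\theta)-N\,\Phi_\ell[\pi_N](\theta/\sqrt N)\big|&\le\eps|\theta|^2+C_\eps q\qquad\text{for all }\theta.\label{eq:Phi}
\end{align}
\end{enumerate}
\end{lemma}

The second lemma bounds the cost of prescribed large neurons by their probability. Legendre transforms may be infinite arbitrarily close to points where they are finite, so the neurons have to be moved slightly.

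\begin{lemma}[Large neurons]\label{lem:large}
In the setting of Lemma~\ref{lem:one}, let $X_1,X_2,\dots$ be independent copies of $X$. Let $k'\le q'$ satisfy $k'q+kq'=o(N)$. Let $w$ be a sequence of configurations of length $q'$ with $\sup_N\|w\|_N<\infty$ and $\max_{i>k'}|w_i|=o(\sqrt N)$. Suppose that, for some $b<\infty$ and $\eps_N\to0$,
\[
\PP\Big(\sum_{i\le q'}|X_i-w_i|^2\le\eps_N^2N\Big)\ge e^{-bN-o(N)} .
\]
Then there are configurations $\tilde w$ with $\|\tilde w-w\|_N\to0$ such that, with cuts $k',q'$,
\[
\limsup_N\Big\{\int\Psi_\ell[\pi_N]^*\,d\eta(\tilde w)+\int\Phi_\ell[\pi_N]^*\,d\alpha(\tilde w)\Big\}\le b .
\]
\end{lemma}

The third lemma is a local form of Sanov's theorem for triangular arrays.

\begin{lemma}[Bulk]\label{lem:bulk}
Let $\gamma_N\to\gamma$ weakly on $\R^P$ and let $\nu\in\mathcal P_2$. Let $\mathsf L_N$ be the empirical measure of $n=n_N\to\infty$ independent samples from $\gamma_N$.
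\begin{enumerate}[label=\rm(\roman*)]
\item If $\eps_N\to0$, then $\limsup_N n^{-1}\log\PP(\WW(\mathsf L_N,\nu)\le\eps_N)\le-H(\nu|\gamma)$.
\item If $\delta>0$, then $\liminf_N n^{-1}\log\PP(\WW(\mathsf L_N,\nu)<\delta)\ge-H(\nu|\gamma)$.
\item There are $\nu_N\in\mathcal P_2$ with $\WW(\nu_N,\nu)\to0$ and $\limsup_NH(\nu_N|\gamma_N)\le H(\nu|\gamma)$.
\end{enumerate}
\end{lemma}

We also record some elementary estimates. Since $\La_\ell$ is convex and $0\le\La_\ell(s)\le Cs^2$, we have $0\le s\La_\ell'(s)\le\La_\ell(2s)$. Hence $|\La_\ell'(s)|\le C|s|$ and
\begin{equation}\label{eq:Lip}
|\La_\ell(s)-\La_\ell(t)|\le C|s-t|(|s|+|t|).
\end{equation}
Under \ref{H4}, we have $\hat\La_\ell(s)=\hat\La_\ell(1)s_+^2+\hat\La_\ell(-1)s_-^2$ and, for each $\eps>0$,
\begin{equation}\label{eq:hat}
|\s(s)-\hat\s(s)|\le\eps|s|+C_\eps,\qquad|\La_\ell(s)-\hat\La_\ell(s)|\le\eps s^2+C_\eps .
\end{equation}
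The functions $\Psi_\ell[\pi]$ and $\Phi_\ell[\pi]$ are thus finite, non-negative, convex and continuously differentiable, and they vanish at $0$. Their Legendre transforms are non-negative and vanish at $0$.

\section{Proofs of the main limiting results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}: the upper bound}\label{ss:upper}
Fix $F$ and $\xi=(K_2,\dots,K_{L+1},f)$, and let $c=-\overline{\mathsf p}(\xi)$. We must show that $\CJ_F(\xi)\le c$, so we may assume $c<\infty$. By \eqref{eq:JF}, it suffices to find, along some subsequence, profiles $\bpi_N$ and vectors $\tilde f^N$ with
\begin{equation}\label{eq:goal}
\Xi(\bpi_N,\tilde f^N)\to\xi,\qquad\limsup_N\CS(\bpi_N,\tilde f^N)\le c .
\end{equation}
We may therefore pass to subsequences freely.

\smallskip
\emph{Step 1: deterministic targets.} Along a subsequence there is $\delta_N\to0$ with $\PP(|\Xi_N-\xi|<\delta_N)\ge e^{-cN-o(N)}$. By \eqref{eq:norm} with $M>c$, this remains true if we also require $\|h^{(\ell)}\|_N\le R$ for all $\ell$, with $R$ large. Lemma~\ref{lem:split}(i) and the pigeonhole principle then give $\eps_N\to0$ and deterministic configurations $z^1,\dots,z^L$, with $\|z^\ell\|_N\le R$, such that
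\begin{equation}\label{eq:EN}
\PP\big(|\Xi_N-\xi|\le\eps_N,\ d_N(h^{(\ell)},z^\ell)\le\eps_N\text{ for }1\le\ell\le L\big)\ge e^{-cN-o(N)} .
\end{equation}
This event is not empty, so \ref{F2} implies $\kappa_\ell(z^\ell)\to K_{\ell+1}$.

After reordering the entries, Lemma~\ref{lem:split}(ii) lets us assume that each $z^\ell$ is $(k,q,\nu_\ell)$-split, with $kq=o(N)$. Round the coordinates of the first $q$ entries of $z^\ell$ towards zero to integers. This moves $z^\ell$ by at most $\sqrt{Pq/N}\to0$. After enlarging $\eps_N$, we may thus also assume that $z^\ell_i\in\mathbb Z^P$ for $i\le q$.

\smallskip
\emph{Step 2: separating the layers.} Define
\[
p_\ell(y)=\PP_y\big(d_N(h^{(\ell+1)},z^{\ell+1})\le\eps_N\big)\quad(0\le\ell<L),\qquad
p_L(y)=\PP_y\big(|f_N-f|\le\eps_N\big).
\]
By \ref{F1}, the probability in \eqref{eq:EN} is at most the product over $\ell$ of $\sup p_\ell(y)$. For $\ell\ge1$, permutation invariance allows us to take the supremum over $\|y-z^\ell\|_N\le\eps_N$. Choose $y^\ell$ in this set attaining at least half of the supremum. Along a subsequence,
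\[
-\frac1N\log p_\ell(y^\ell)\to c_\ell\in[0,c],\qquad\sum_{\ell=0}^Lc_\ell\le c .
\]

\smallskip
\emph{Step 3: constructing the profiles.} Put $\pi_{0,N}=\pi_0$. Let $0\le\ell<L$ and suppose that $\pi_{\ell,N}$ represents $y^\ell$, with cuts $k,q$ if $\ell\ge1$. We construct $\pi_{\ell+1,N}$ representing $y^{\ell+1}$ with cuts $k,q$ and satisfying
\begin{equation}\label{eq:step}
\limsup_NS_\ell(\pi_{\ell+1,N}|\pi_{\ell,N})\le c_\ell .
\end{equation}
Write $n=N_{\ell+1}$, $z=z^{\ell+1}$ and $\nu=\nu_{\ell+1}$, and let $X_1,\dots,X_n$ be independent copies of $X^\ell(y^\ell)$. By Lemma~\ref{lem:one}(i), along a subsequence the law of $X_1$ and $\gamma_\ell[\pi_{\ell,N}]$ converge weakly to the same measure $\gamma$.

Suppose that $d_N((X_i)_i,z)\le\eps_N$. Then there are a set $T\subset\{1,\dots,n\}$ of size $q$ and a rearrangement $(w_i)_{i\in T}$ of $(z_i)_{i\le q}$ such that
\[
\sum_{i\in T}|X_i-w_i|^2\le\eps_N^2N,\qquad
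\WW\Big(\frac1{n-q}\sum_{i\notin T}\delta_{X_i},\,\nu\Big)\le\eps_N',
\]
where $\eps_N'\to0$ is deterministic. For fixed $(T,w)$ these two events are independent, and their probabilities $A_N$ and $B_N$ do not depend on $(T,w)$. The vector $w$ has integer coordinates and $\sum_i|w_i|^2\le R^2N$. For every $t>0$, the number of pairs $(T,w)$ is therefore at most
\[
\binom nq\,e^{tR^2N}\Big(\sum_{j\in\mathbb Z}e^{-tj^2}\Big)^{Pq}=e^{tR^2N+o(N)} .
\]
Since $t$ is arbitrary, $p_\ell(y^\ell)\le e^{o(N)}A_NB_N$. Lemma~\ref{lem:bulk}(i), applied to $B_N$, now shows that $H(\nu|\gamma)<\infty$ and that
\[
A_N\ge e^{-bN-o(N)},\qquad b=c_\ell-m_{\ell+1}H(\nu|\gamma).
\]

Apply Lemma~\ref{lem:large} to $w=(z_i)_{i\le q}$ with cuts $k,q$. Its condition on the cuts reads $2kq=o(N)$ if $\ell\ge1$, and $N_0(k+q)=o(N)$ if $\ell=0$, so it is satisfied. Let $\tilde w$ be the resulting configuration. Let $\nu_N$ be given by Lemma~\ref{lem:bulk}(iii) for the sequence $\gamma_\ell[\pi_{\ell,N}]\to\gamma$, and set
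\[
\pi_{\ell+1,N}=(\nu_N,\eta(\tilde w),\alpha(\tilde w)).
\]
Then \eqref{eq:step} holds. Replacing the first $q$ entries of $z$ by $\tilde w$ gives a $(k,q,\nu)$-split sequence at distance $o(1)$ from $y^{\ell+1}$. Hence $\pi_{\ell+1,N}$ represents $y^{\ell+1}$.

\smallskip
\emph{Step 4: the output layer.} Apply Lemma~\ref{lem:large} with $\ell=L$, $k'=q'=D$ and $w=\sqrt Nf$. It gives $\tilde f^N\to f$ with
\[
\limsup_N\sum_{d=1}^D\Phi_L[\pi_{L,N}]^*(\tilde f^N_d)\le c_L .
\]
By Lemma~\ref{lem:one}(i) and \ref{F2}, $Q_\ell[\pi_{\ell,N}]=\kappa_\ell(y^\ell)+o(1)\to K_{\ell+1}$ for $1\le\ell\le L$. Together with \eqref{eq:step}, this proves \eqref{eq:goal}.

\subsection{Proof of Theorem~\ref{thm:main}: the lower bound}\label{ss:lower}
Fix profiles $\pi_\ell=(\nu_\ell,\eta_\ell,\alpha_\ell)$ and $f$ with $\CS(\bpi,f)<\infty$. We show that every open set $O$ containing $\Xi(\bpi,f)$ satisfies
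\begin{equation}\label{eq:lower}
\liminf_N\frac1N\log\PP(\Xi_N\in O)\ge-\CS(\bpi,f).
\end{equation}
Taking for $O$ a ball around $\xi$ and optimizing then gives $\underline{\mathsf p}(\xi)\ge-\CJ_F(\xi)$.

\smallskip
\emph{Step 1: realizing the profiles.} Define a configuration $z^\ell$ of length $N_\ell$ as follows. First list $\sqrt Na$ once for each unit mass $\delta_a$ of $\alpha_\ell$. Next list $\lfloor\sqrt N\eta_\ell(\{a\})\rfloor$ copies of $N^{1/4}a$ for each atom $a$ of $\eta_\ell$. Fill the remaining places with points whose empirical measure converges to $\nu_\ell$ in $\WW$. These last points are uniformly square integrable, so the largest of them is $o(\sqrt N)$. Hence $z^\ell$ is split, with cuts $k=O(1)$ and $q=O(\sqrt N)$.

Let $\|y-z^\ell\|_N\to0$ and $X=X^\ell(y)$. The profiles $(\nu_\ell,\eta(z^\ell),\alpha_\ell)$ represent $y$, and the finitely many masses of $\eta(z^\ell)$ converge to those of $\eta_\ell$. By Lemma~\ref{lem:one}, $\Cov(X)\to Q_\ell[\pi_\ell]$, the law of $X$ converges weakly to $\gamma_\ell[\pi_\ell]$, and for every $\theta$,
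\[
\frac{\La_X(N^{1/4}\theta)}{\sqrt N}\to\Psi_\ell[\pi_\ell](\theta),\qquad
\frac{\La_X(\sqrt N\theta)}{N}\to\Phi_\ell[\pi_\ell](\theta).
\]
The same holds for $\ell=0$. By \ref{A:GE}, $X/N^{1/4}$ satisfies the LDP with speed $\sqrt N$ and rate function $\Psi_\ell[\pi_\ell]^*$. Likewise, $X/\sqrt N$ satisfies the LDP with speed $N$ and rate function $\Phi_\ell[\pi_\ell]^*$.

\smallskip
\emph{Step 2: one transition.} Let $\ell<L$ and $\delta>0$. Under $\PP_y$, consider the following independent events:
\begin{itemize}
\item $|h_i^{(\ell+1)}-z_i^{\ell+1}|<\delta\sqrt N$, one event for each hub $i$ of $z^{\ell+1}$;
\item $|h_i^{(\ell+1)}-z_i^{\ell+1}|<\delta N^{1/4}$, one event for each intermediate neuron $i$;
\item the empirical measure of the remaining neurons is within $\delta$ of $\nu_{\ell+1}$ in $\WW$.
\end{itemize}
For a hub at $\sqrt Na$, the probability is at least $\exp(-N\Phi_\ell[\pi_\ell]^*(a)-o(N))$. For an intermediate neuron at $N^{1/4}a$, it is at least $\exp(-\sqrt N\Psi_\ell[\pi_\ell]^*(a)-o(\sqrt N))$. There are $O(\sqrt N)$ such neurons, with finitely many values of $a$. The last event is covered by Lemma~\ref{lem:bulk}(ii). The intersection of all the events therefore has probability at least $\exp(-NS_\ell(\pi_{\ell+1}|\pi_\ell)-o(N))$.

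The $\WW$-distance between two empirical measures with the same number of points is attained by a permutation. So on this intersection $d_N(h^{(\ell+1)},z^{\ell+1})\le C\delta$ for large $N$, with $C$ independent of $\delta$.

\smallskip
\emph{Step 3: iteration.} Step 2 holds for every sequence $y$ with $d_N(y,z^\ell)\to0$. Given $\eps_{\ell,N}\to0$, apply it to a sequence that nearly minimizes the transition probability over $d_N(y,z^\ell)\le\eps_{\ell,N}$, and then let $\delta$ tend to zero slowly. This gives $\eps_{\ell+1,N}\to0$ such that
\[
\inf_{d_N(y,z^\ell)\le\eps_{\ell,N}}\PP_y\big(d_N(h^{(\ell+1)},z^{\ell+1})\le\eps_{\ell+1,N}\big)\ge e^{-NS_\ell(\pi_{\ell+1}|\pi_\ell)-o(N)} .
\]
Starting from $\ell=0$, where there is no infimum, we obtain $\eps_{1,N},\dots,\eps_{L,N}$ in turn. In the same way, Step 1 gives, for each $\delta>0$,
\[
\inf_{d_N(y,z^L)\le\eps_{L,N}}\PP_y(|f_N-f|<\delta)\ge\exp\Big(-N\sum_{d=1}^D\Phi_L[\pi_L]^*(f_d)-o(N)\Big).
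\]
Multiply these bounds using \ref{F1}. On the resulting event, $\kappa_\ell(h^{(\ell)})\to Q_\ell[\pi_\ell]$ uniformly by \ref{F2}. Thus $\Xi_N\in O$ for small $\delta$ and large $N$. This proves \eqref{eq:lower}, and with it \eqref{eq:local} and the joint LDP.

Finally, $\CS(\bpi,0)\le\CS(\bpi,f)$ for all $f$, so $\inf_f\CJ(K,f)=\CJ(K,0)$. The LDP for $\bK_N$ follows by contraction. \qed

\subsection{Proof of Theorem~\ref{thm:univ}}
Fix $F$ and $0\le\ell<L$. If $\ell\ge1$, let $y$ be a sequence with $\|y\|_N$ bounded and $\kappa_\ell(y)\to K$, and put $\gamma=\CN(0,K)$. If $\ell=0$, put $\gamma=\gamma_0$.

\smallskip
\emph{Claim. Under $\PP_y$, the matrix $\kappa_{\ell+1}(h^{(\ell+1)})$ satisfies the LDP with speed $N$ and good rate function $m_{\ell+1}I_{\la_{\ell+1}}(\cdot|\gamma)$.}

\smallskip
Let $X=X^\ell(y)$. By \ref{H1} and \ref{F2}, $\E e^{\theta\cdot X}\le e^{C|\theta|^2}$. Integrating in $\theta$ against a Gaussian measure of small variance gives
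\begin{equation}\label{eq:subg}
\sup_N\E e^{t|X|^2}<\infty\quad\text{for some }t>0 .
\end{equation}
As $\s$ grows at most linearly, the claim for $\ell=0$ is Cram\'er's theorem \ref{A:Cramer}. Let $\ell\ge1$.

In case (a), the bound $\max_j|y_j|=O(\sqrt N)$ implies $\max_j|\s(y_j)|=o(\sqrt N)$. By Lindeberg's theorem, the law of $X$ converges to $\gamma$. Since $|\s(z)|^2=o(|z|^2)$, the bound \eqref{eq:subg} provides uniform integrability, and
\[
\E e^{\s(X)^\top A\,\s(X)}\to\int e^{\s(z)^\top A\,\s(z)}\gamma(dz)
\]
for every symmetric $A$. The limit is finite and smooth in $A$, so \ref{A:GE} gives the claim.

In case (b), write $h_i^{(\ell+1)}=\sqrt{\kappa_\ell(y)}\,g_i$ with independent standard Gaussian vectors $g_i$, and let $h_i'=\sqrt K g_i$. On $\{\|g\|_N\le R\}$, the difference $\kappa_{\ell+1}(h^{(\ell+1)})-\kappa_{\ell+1}(h')$ tends to zero uniformly, by \ref{F2}. For any $M$, the complement has probability at most $e^{-MN}$ when $R$ is large. The two sequences are thus exponentially equivalent, and the claim follows from \ref{A:Cramer}.

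\smallskip
Now fix $K=(K_2,\dots,K_{L+1})$. Let $i_\ell$ be the $\ell$-th of the $L$ terms of $\CI_F^G(K)$, and set
\[
Y_\ell(R,\delta)=\{y:\|y\|_N\le R,\ |\kappa_\ell(y)-K_{\ell+1}|\le\delta\}.
\]

For the upper bound, suppose that $c=-\overline{\mathsf p}(K)<\infty$. As in Step 1 of Section~\ref{ss:upper}, there are $R$ and $\delta_N\to0$ such that, along a subsequence, the event that $h^{(\ell)}\in Y_\ell(R,\delta_N)$ for all $\ell$ has probability at least $e^{-cN-o(N)}$. By \ref{F1}, this probability is at most
\[
\prod_{\ell=1}^L\ \sup_{y\in Y_{\ell-1}(R,\delta_N)}\PP_y\big(h^{(\ell)}\in Y_\ell(R,\delta_N)\big),
\]
with no supremum in the first factor. Apply the claim to near-maximizers and use the lower semicontinuity of $I_\la(\cdot|\gamma)$. The $\ell$-th factor then has upper exponential rate at most $-i_\ell$. Hence $c\ge\CI_F^G(K)$.

For the lower bound, suppose that $\CI_F^G(K)<M<\infty$, and choose $R_1,\dots,R_L$ successively from \eqref{eq:norm}. Apply the claim to near-minimizers, as in Step 3 of Section~\ref{ss:lower}. We obtain in turn sequences $\delta_{\ell,N}\to0$ with
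\[
\inf_{y\in Y_{\ell-1}(R_{\ell-1},\delta_{\ell-1,N})}\PP_y\big(h^{(\ell)}\in Y_\ell(R_\ell,\delta_{\ell,N})\big)\ge e^{-Ni_\ell-o(N)}-e^{-MN}.
\]
Multiplying gives $\underline{\mathsf p}(K)\ge-\CI_F^G(K)$. \qed

\subsection{Proof of Theorem~\ref{thm:relu}}
One implication is Theorem~\ref{thm:univ}(b). For the other, assume $\CI=\CI^G$ and let $F$ consist of two linearly independent inputs. By contraction and uniqueness of rate functions, $\CJ_F(\cdot,0)=\CI_F^G$. Let $1\le\ell\le L-1$ and suppose that $\mu_0,\dots,\mu_{\ell-1}$ are Gaussian. We show that $\mu_\ell$ is Gaussian. The idea is to switch off the bulk of layer $\ell$ and let a few hubs carry its covariance.

For $1\le j<\ell$, take $\pi_j=(\gamma_{j-1}[\pi_{j-1}],0,0)$, which has zero cost. The Gaussian law $\gamma_0$ is nondegenerate. If $Z$ is a nondegenerate Gaussian vector in $\R^2$, then $\s(Z)$ has support $[0,\infty)^2$, so $\E[\s(Z)^{\otimes2}]$ is invertible. It follows that $\gamma:=\gamma_{\ell-1}[\pi_{\ell-1}]$ equals $\CN(0,\Sigma)$, where $\Sigma=Q_{\ell-1}[\pi_{\ell-1}]$ is invertible. Since $\mu_{\ell-1}$ is Gaussian, $\Phi_{\ell-1}[\pi_{\ell-1}]^*(z)=\frac12z^\top\Sigma^{-1}z$.

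Let $V=(-\infty,0]^2$. Fix finitely many vectors $a_i\in[0,\infty)^2$ and $t>0$, and choose
\[
\pi_\ell=\Big(\gamma(\,\cdot\,|V),\ 0,\ \sum_i\delta_{t\sqrt{m_\ell}\,a_i}\Big),\qquad
\pi_j=(\gamma_{j-1}[\pi_{j-1}],0,0)\quad\text{for }j>\ell .
\]
Then $\CS(\bpi,0)=-m_\ell\log\gamma(V)+O(t^2)$. Put $Y=\sum_iW_ia_i$ with independent $W_i\sim\mu_\ell$. We have $Q_\ell[\pi_\ell]=t^2A$ and $Q_{\ell+1}[\pi_{\ell+1}]=t^2B$, where
\[
A=\Cov(Y),\qquad B=\la_{\ell+1}^{-1}\E[\s(Y)^{\otimes2}].
\]
At the point $(Q_j[\pi_j])_j$ we have $\CI_F^G=\CJ_F(\cdot,0)\le\CS(\bpi,0)$. Keeping two terms of $\CI_F^G$ and using the homogeneity of $\s$, we get
\[
m_\ell I_{\la_\ell}(t^2A|\gamma)+m_{\ell+1}I_{\la_{\ell+1}}\big(B\,\big|\,\CN(0,A)\big)\le-m_\ell\log\gamma(V)+O(t^2).
\]
Testing with large negative multiples of the identity shows that $I_{\la_\ell}(0|\gamma)\ge-\log\gamma(V)$. Letting $t\to0$ and using lower semicontinuity, we conclude that $I_{\la_{\ell+1}}(B|\CN(0,A))=0$. If a Laplace transform is finite near the origin, the Cram\'er transform vanishes only at the mean. Therefore $\E[(Y_1)_+(Y_2)_+]$ does not change when $\mu_\ell$ is replaced by $\CN(0,\la_\ell^{-1})$.

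Now take $a_1=(s,s')$ with $s,s'\ge0$, together with $n$ copies each of $(\sqrt{\la_\ell/n},0)$ and $(0,\sqrt{\la_\ell/n})$. Let $\psi(u)=\E(u+Z)_+$ with $Z\sim\CN(0,1)$. The fourth moments of $Y$ are bounded in $n$. Letting $n\to\infty$, the central limit theorem gives
\[
\E[\psi(sW)\psi(s'W)]=\E[\psi(sG)\psi(s'G)],\qquad W\sim\mu_\ell,\quad G\sim\CN(0,\la_\ell^{-1}).
\]
Both sides are smooth in $(s,s')$. Differentiating at the origin yields
\[
\psi^{(i)}(0)\,\psi^{(j)}(0)\,\big(\E W^{i+j}-\E G^{i+j}\big)=0,\qquad i,j\ge0 .
\]
We have $\psi(0)>0$ and $\psi'(0)=1/2$, and $\psi''$ is the standard Gaussian density. Hence $\psi^{(j)}(0)\ne0$ for every even $j$. Taking $i\in\{0,1\}$ and $j$ even shows that $W$ and $G$ have the same moments, so $\mu_\ell$ is Gaussian. \qed

\section{Additional results and proofs}\label{sec:add}

\subsection{Exponential tightness: proof of Proposition~\ref{prop:tight}}
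Fix $M$. By \ref{A:op}, there is $R_0$ such that, for large $N$, the event
\[
\Omega_N=\{\|W^{(\ell)}\|_{\rm op}\le R_0\sqrt N\text{ for }\ell=0,\dots,L\}
\]
has probability at least $1-e^{-MN}$. On $\Omega_N$, the linear map $x\mapsto h^{(1)}(x)$ has norm at most $R_0$ from $|\cdot|$ to $\|\cdot\|_N$. For $\ell\ge1$, the map $N_\ell^{-1/2}W^{(\ell)}$ has norm at most $R_0\sqrt{N/N_\ell}\le C$ for $\|\cdot\|_N$. Together with \ref{F2}, this proves \eqref{eq:norm}.

Now use \ref{F2} with $P=1$ and argue by induction on $\ell$. On $\Omega_N$, the maps $x\mapsto h^{(\ell)}(x)$ for $\ell\le L+1$, and $x\mapsto\s(h^{(\ell)}(x))$ for $\ell\le L$, admit a bound and a modulus of continuity in $\|\cdot\|_N$ that are deterministic and independent of $N$. By the Cauchy--Schwarz inequality, the same is true of the kernels $\CK_N^{\ell+1}$. It is also true of $f_N$, since $|v|/\sqrt N=\|v\|_N$ for $v\in\R^D$. The Arzel\`a--Ascoli theorem completes the proof. \qed

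\subsection{Covering and splitting: proof of Lemma~\ref{lem:split}}
(i) Let $\eps=1/\log N$. Round each coordinate towards zero to the grid $\{0\}\cup\{\pm\eps(1+\eps)^j:j\ge0\}$. This changes a number $t$ by at most $\eps(1+|t|)$. So it moves a configuration by $O(\eps)$ in $\|\cdot\|_N$ and does not increase its norm. All coordinates are at most $R\sqrt N$ in absolute value, so a rounded entry takes one of $O((\log N)^{2P})$ values. Up to permutation, there are at most $(N_\ell+1)^{O((\log N)^{2P})}=e^{o(N)}$ rounded configurations.

(ii) The empirical measures of $z^\ell$ have bounded second moments. Along a subsequence they converge weakly to some $\nu_\ell\in\mathcal P_2$. The ordering gives $|z_i^\ell|^2\le R^2N/i$. Hence, for fixed $\delta>0$,
\[
\limsup_N\frac1{N_\ell}\sum_{i>\delta N}|z_i^\ell|^2\le\int\min\{|z|^2,R^2/\delta\}\,\nu_\ell(dz)\le\int|z|^2\nu_\ell(dz).
\]
By a diagonal argument, there is $q\to\infty$ with $q=o(N)$ such that $\limsup_N N_\ell^{-1}\sum_{i>q}|z_i^\ell|^2\le\int|z|^2d\nu_\ell$ for all $\ell$. The empirical measure of $(z^\ell_i)_{i>q}$ still converges weakly to $\nu_\ell$, and the bound on its second moment upgrades this to convergence in $\WW$. Finally, choose $k\to\infty$ so slowly that $k\le q$ and $kq=o(N)$. Then $\max_{i>k}|z_i^\ell|^2\le R^2N/k=o(N)$. \qed

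\subsection{One neuron: proof of Lemma~\ref{lem:one}}
We drop the index $\ell$ from $\La_\ell$, $\hat\La_\ell$, $\la_\ell$ and $m_\ell$. Let $\bar\nu_N,\bar\eta_N,\bar\alpha_N$ be the measures attached to $\pi_N$ in Section~\ref{ss:profiles}. Their second moments are bounded in $N$. Define
\[
\tilde\La_N(\theta)=N\int\La\Big(\frac{\theta\cdot u}{\sqrt N}\Big)\bar\nu_N(du)+\sqrt N\int\La\Big(\frac{\theta\cdot u}{N^{1/4}}\Big)\bar\eta_N(du)+\int\La(\theta\cdot u)\,\bar\alpha_N(du).
\]
We first prove (i), together with the estimate
\begin{equation}\label{eq:tilde}
|\La_X(\theta)-\tilde\La_N(\theta)|\le o(1)\,|\theta|^2\qquad\text{uniformly in }\theta .
\end{equation}
For $\ell=0$ there is no error in either statement, so let $\ell\ge1$ and take $z,\nu$ as in Definition~\ref{def:rep}.

Write $X=\sum_jW_jv_j$ with $v_j=\s(y_j)/\sqrt{N_\ell}$. Put
\[
\bar v_j=\frac{\hat\s(z_j)}{\sqrt{mN}}\quad(j\le q),\qquad \bar v_j=\frac{\s(z_j)}{\sqrt{mN}}\quad(j>q).
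\]
By \ref{H3}, \ref{F2}, \eqref{eq:hat} and $q=o(N)$,
\begin{equation}\label{eq:v}
\sum_j|v_j-\bar v_j|^2\to0,\qquad\sum_j|\bar v_j|^2\le C .
\end{equation}
The homogeneity of $\hat\s$ gives
\begin{equation}\label{eq:ident}
\bar\alpha_N=\sum_{j\le k}\delta_{\bar v_j},\qquad\bar\eta_N=N^{-1/2}\sum_{k<j\le q}\delta_{N^{1/4}\bar v_j}.
\end{equation}
Let $\rho_N$ be the empirical measure of $(\sqrt N\bar v_j)_{j>q}$. Since $\s$ is continuous with at most linear growth, both $\rho_N$ and $\bar\nu_N/m$ converge in $\WW$ to $(\s/\sqrt m)_\#\nu$. In particular,
\[
\sum_{j>k}\bar v_j^{\otimes2}=\int u^{\otimes2}(\bar\nu_N+\bar\eta_N)(du)+o(1).
\]
With \eqref{eq:v} and \eqref{eq:ident}, this proves the statements on $\Cov(X)$.

We have $\max_{j>k}|\bar v_j|\to0$. Apply Lindeberg's theorem along subsequences on which the covariances converge. It shows that $\sum_{j>k}W_j\bar v_j$ is at vanishing bounded Lipschitz distance from the Gaussian vector in the definition of $\gamma_\ell[\pi_N]$. Adding the independent sum $\sum_{j\le k}W_j\bar v_j$ to both does not increase this distance. Since $\E|X-\sum_jW_j\bar v_j|^2\to0$ by \eqref{eq:v}, part (i) follows.

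Next, \eqref{eq:Lip}, \eqref{eq:v} and the Cauchy--Schwarz inequality give
\[
\La_X(\theta)=\sum_j\La(\theta\cdot v_j)=\sum_j\La(\theta\cdot\bar v_j)+o(1)|\theta|^2 .
\]
By \eqref{eq:ident}, the terms with $j\le q$ add up to the last two terms of $\tilde\La_N$. The others add up to $(N_\ell-q)\int\La(\theta\cdot u/\sqrt N)\rho_N(du)$. By \eqref{eq:Lip} and an optimal coupling, this differs from the first term of $\tilde\La_N$ by at most
\[
C|\theta|^2\Big(\WW(\rho_N,\bar\nu_N/m)+\Big|\frac{N_\ell-q}N-m\Big|\Big).
\]
This proves \eqref{eq:tilde}.

We now prove (ii), for all $\ell\ge0$. The last two terms of $\tilde\La_N$ form a sum of $q$ values of $\La$, at arguments whose squares add up to at most $C|\theta|^2$. By \eqref{eq:hat}, replacing $\La$ by $\hat\La$ in them causes an error of at most $\frac\eps2|\theta|^2+C_\eps q$. Since $\hat\La$ is homogeneous of degree two, the result is $N\Phi_\ell[\pi_N](\theta/\sqrt N)$. This proves \eqref{eq:Phi}.

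For \eqref{eq:Psi}, make this replacement only in the last term, with an error of at most $\frac\eps2|\theta|^2+C_\eps k$. In the first term, replace $\La(s)$ by $s^2/(2\la)$. The result is $\sqrt N\Psi_\ell[\pi_N](\theta/N^{1/4})$. To bound the second error, let
\[
\omega(t)=\sup_{0<|s|\le t}\Big|\frac{\La(s)}{s^2}-\frac1{2\la}\Big|,\qquad\omega(0)=0 .
\]
This function is bounded and tends to $0$ as $t\downarrow0$. For $|\theta|\le r_N$, the error is at most
\[
|\theta|^2\int|u|^2\,\omega\big(r_N|u|/\sqrt N\big)\,\bar\nu_N(du).
\]
The integral tends to zero because $|u|^2$ is uniformly integrable under $\bar\nu_N$. \qed

\subsection{Large neurons: proof of Lemma~\ref{lem:large}}
Define
\[
\Gamma_i(\theta)=\begin{cases}N\,\Phi_\ell[\pi_N](\theta/\sqrt N),& i\le k',\\ \sqrt N\,\Psi_\ell[\pi_N](\theta/N^{1/4}),& k'<i\le q'.\end{cases}
\]
Then $\Gamma_i^*(z)$ equals $N\Phi_\ell[\pi_N]^*(z/\sqrt N)$ in the first case and $\sqrt N\Psi_\ell[\pi_N]^*(z/N^{1/4})$ in the second. The quantity to be bounded is therefore $N^{-1}\sum_{i\le q'}\Gamma_i^*(\tilde w_i)$.

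Fix $\eps>0$. Let $\theta_i$ maximize $\theta\cdot w_i-\Gamma_i(\theta)-\eps|\theta|^2$, and call the maximum $M_i$. Since $M_i\ge0$ and $\Gamma_i\ge0$, we have $|\theta_i|\le|w_i|/\eps$. Put
\[
\tilde w_i:=\nabla\Gamma_i(\theta_i)=w_i-2\eps\theta_i .
\]
By convexity, $\Gamma_i^*(\tilde w_i)=\theta_i\cdot\tilde w_i-\Gamma_i(\theta_i)$. Consequently,
\begin{equation}\label{eq:Moreau}
M_i=\Gamma_i^*(\tilde w_i)+\frac{|w_i-\tilde w_i|^2}{4\eps}.
\end{equation}

On the event in the statement, the Cauchy--Schwarz inequality gives
\[
\sum_i\theta_i\cdot X_i\ge\sum_i\theta_i\cdot w_i-\frac{\eps_N\|w\|_N}\eps\,N .
\]
By the exponential Chebyshev inequality, the logarithm of its probability is at most
\[
-\sum_{i\le q'}\big(\theta_i\cdot w_i-\La_X(\theta_i)\big)+o(N).
\]
Use \eqref{eq:Phi} for $i\le k'$. For $i>k'$, use \eqref{eq:Psi} with $r_N=\max_{i>k'}|w_i|/\eps$. The last expression is then at most
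\[
-\sum_iM_i+C_\eps(k'q+kq')+o(N)=-\sum_iM_i+o(N).
\]
The hypothesis and \eqref{eq:Moreau} now yield
\[
\limsup_N\Big\{\frac1N\sum_{i\le q'}\Gamma_i^*(\tilde w_i)+\frac{\|w-\tilde w\|_N^2}{4\eps}\Big\}\le b .
\]
Both terms are non-negative. So the upper limit of the first is at most $b$, and $\limsup_N\|w-\tilde w\|_N^2\le4\eps b$. It remains to let $\eps$ tend to zero sufficiently slowly with $N$. \qed

\subsection{The bulk: proof of Lemma~\ref{lem:bulk}}
(i) Let $g$ be bounded and continuous. On the event in question, $\int g\,d\mathsf L_N\ge\int g\,d\nu-o(1)$. By the exponential Chebyshev inequality, the upper limit is at most $-\int g\,d\nu+\log\int e^gd\gamma$. Optimizing over $g$ with the Donsker--Varadhan formula gives the claim.

(ii) and (iii). We may assume $H(\nu|\gamma)<\infty$. Let $g=d\nu/d\gamma$. The truncations $\min\{g,j\}\mathbf 1_{\{|z|\le j\}}$, once normalized, converge to $g$ in $L^1((1+|z|^2)\gamma)$, and their entropies converge by dominated convergence. Each truncation is in turn a $\gamma$-almost everywhere limit of uniformly bounded, non-negative continuous functions supported in a fixed ball. Thus $\nu$ can be approximated, both in $\WW$ and in entropy, by probability measures with continuous compactly supported densities. By a diagonal argument, it suffices to treat such a density $g$.

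Set $\nu_N=g\gamma_N/\int g\,d\gamma_N$. These measures are supported in a fixed ball and converge weakly to $\nu$, hence also in $\WW$. Since $g\log g$ is bounded and continuous, $H(\nu_N|\gamma_N)\to H(\nu|\gamma)$. This proves (iii).

The event $E=\{\WW(\mathsf L_N,\nu)<\delta\}$ satisfies $\nu_N^{\otimes n}(E)\to1$, by the weak law of large numbers and the common compact support. Part (ii) now follows from the entropy inequality
\[
\log\gamma_N^{\otimes n}(E)\ge-\frac{nH(\nu_N|\gamma_N)+\log2}{\nu_N^{\otimes n}(E)} .
\]
\qed

\subsection{Sharpness: proof of Proposition~\ref{prop:sharp}}
(i) Condition \ref{H2} is sufficient by Theorem~\ref{thm:univ}(b). Conversely, suppose that the kernel
\[
\CK_N^2(x,x')=\frac1N\sum_{i\le N}\s(W_ix)\s(W_ix')
\]
satisfies an LDP with a good rate function, either on $\CC$ or on $\CL$. By \ref{A:local}, there is a compact set $\mathcal A$ with $\PP(\CK_N^2\notin\mathcal A)\le e^{-N}$ for large $N$. The event $\{W_1\in[\sqrt N,2\sqrt N]\}$ has probability $e^{-N/2+o(N)}$. Conditionally on it, $\CK_N^2\in\mathcal A$ with probability tending to one. The same is true conditionally on $\{W_1\in[0,1]\}$.

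Couple the two conditional laws by using the same $W_2,\dots,W_N$, and subtract the two kernels. For all $N\ge N_*$, with $N_*$ large, we find $w_N\in[\sqrt N,2\sqrt N]$ such that $u_N(x)=\s(w_Nx)/\sqrt N$ satisfies
\[
\operatorname{dist}(u_N\otimes u_N,\ \mathcal A-\mathcal A)=O(1/N).
\]
The sequence $(u_N\otimes u_N)$ is therefore relatively compact.

In $\CC$, this makes $(u_N)$ bounded and equicontinuous, because $(u(x)-u(x'))^2=K(x,x)-2K(x,x')+K(x',x')$ for $K=u\otimes u$. Hence $|u_N(x)-u_N(x')|\le\eps+C_\eps|x-x'|$ for all $N\ge N_*$. Given $s,t\in\R$, take $N=\max\{N_*,\lceil s^2\rceil,\lceil t^2\rceil\}$, $x=s/w_N$ and $x'=t/w_N$. We obtain
\[
|\s(s)-\s(t)|\le\eps\sqrt N+C_\eps|s-t|\le\eps\big(\sqrt{N_*}+1+|s|+|t|\big)+C_\eps|s-t| .
\]
Since $N_*$ does not depend on $\eps$, this is \ref{H2}.

In $\CL$, take $\s(s)=s\sin s$. Then $u_N(x)=(w_N/\sqrt N)\,x\sin(w_Nx)$ tends weakly to zero in $L^2[-1,1]$, while its norm stays bounded away from zero. Thus $u_N\otimes u_N$ has no subsequence converging in trace norm, which is a contradiction.

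\smallskip
(ii) Take
\[
\s(s)=\tanh(s_+)+s_+\sin^2\big(\log\log(e+s_+)\big).
\]
This function is Lipschitz and vanishes exactly on $(-\infty,0]$. With $\chi_N=\sin^2(\log\log\sqrt N)$, we have $\s(\sqrt Ns)/\sqrt N=\chi_Ns_++o(1)$, locally uniformly in $s$. Both $0$ and $1$ are limit points of $\chi_N$. Suppose that an LDP holds with rate function $I$, and fix $t>0$. By \ref{A:local}, the value $I(t,0)$ can be computed along any subsequence.

First take a subsequence with $\chi_N\to1$. Require that $h^{(1)}_1$ and $h^{(1)}_2$ lie in $[\sqrt{tN/2},\sqrt{tN/2}+1]$, that $h_j^{(1)}\le0$ for $j\ge3$, and that no row of $W^{(1)}$ starts with $(1,1)$. This event has probability $e^{-tN/2+o(N)}\,2^{-N}(3/4)^N$. On it, $\CK_N^2\to t$ and $\max_ih_i^{(2)}\le o(1)$, so $\CK_N^3\to0$. Hence
\begin{equation}\label{eq:ce}
I(t,0)\le\log(8/3)+t/2 .
\end{equation}

Now take a subsequence with $\chi_N\to0$. Choose $R$ with $\PP(\|h^{(1)}\|_N>R)\le5^{-N}$ for large $N$. Uniformly over $\|y\|_N\le R$, we have $\max_j\s(y_j)=o(\sqrt N)$. By Lindeberg's theorem, the law of $X^1(y)$ is uniformly close to $\CN(0,\kappa_1(y))$ for large $N$. Set
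\[
g(a,v)=\log\E e^{-a\s(\sqrt vZ)^2}\ge-\log2,\qquad Z\sim\CN(0,1).
\]
Apply the exponential Chebyshev inequality to $\{\CK_N^2<t+\delta\}$ and, conditionally on the first layer, to $\{\CK_N^3<\delta\}$. Letting $\delta\downarrow0$ gives
\[
-I(t,0)\le at+g(a,1)+g(a',t)\qquad\text{for all }a,a'>0 .
\]
The event $\{\|h^{(1)}\|_N>R\}$ is negligible here, because the right-hand side is at least $-\log4$. For $v>0$ we have $g(a,v)\to-\log2$ as $a\to\infty$. Letting $a'\to\infty$ and taking $a=t^{-1/2}$, we get $\liminf_{t\downarrow0}I(t,0)\ge\log4$. This contradicts \eqref{eq:ce}. \qed

\appendix
\section{Standard results used in the proofs}

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:Cramer} \emph{Cram\'er's theorem.} Averages of $n$ i.i.d.\ random vectors in $\R^d$ whose log-Laplace transform $\La$ is finite near $0$ satisfy the LDP with speed $n$ and good rate function $\La^*$. An LDP with a good rate function passes to exponentially equivalent sequences. See \cite[Corollary 6.1.6, Theorem 4.2.13]{DZ}.

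\item\label{A:GE} \emph{G\"artner--Ellis theorem.} Let $a_N\to\infty$. Suppose that $a_N^{-1}\log\E e^{a_N\theta\cdot Z_N}$ converges on $\R^d$ to a finite differentiable function $\La$. Then $Z_N$ satisfies the LDP with speed $a_N$ and good rate function $\La^*$ \cite[Theorem 2.3.6]{DZ}.

\item\label{A:local} \emph{Local characterization.} In a Polish space, an exponentially tight sequence with $\overline{\mathsf p}=\underline{\mathsf p}=-I$ satisfies the LDP with good rate function $I$. Conversely, an LDP with rate function $I$ implies $\overline{\mathsf p}=\underline{\mathsf p}=-I$, and it implies exponential tightness if $I$ is good. See \cite[Theorems 4.1.11 and 4.1.18, Lemma 1.2.18, Exercise 4.1.10]{DZ}.

\item\label{A:proj} \emph{From finite sets to processes.} Consider a sequence of continuous processes on a compact set that is exponentially tight in the uniform topology. Suppose that its restriction to each finite set $F$ satisfies the LDP with good rate function $I_F$. Then the processes satisfy the LDP with good rate function $\sup_FI_F$. This combines the Dawson--G\"artner theorem with the inverse contraction principle \cite[Theorems 4.6.1 and 4.2.4]{DZ}.

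\item\label{A:tilt} \emph{Tilting.} Let $P_N$ satisfy the LDP on a Polish space with speed $N$ and good rate function $I$, and let $\CE\ge0$ be continuous. Then the probability measures proportional to $e^{-N\CE}P_N$ satisfy the LDP with good rate function $I+\CE-\inf(I+\CE)$ \cite[Theorem III.17]{dH}.

\item\label{A:op} \emph{Operator norm.} An $n\times n'$ matrix $W$ with i.i.d.\ centered sub-Gaussian entries satisfies $\PP(\|W\|_{\rm op}>C(\sqrt n+\sqrt{n'}+t))\le2e^{-t^2}$ for all $t>0$, where $C$ depends only on the law of the entries \cite[Theorem 4.4.5]{Ver}.
\end{enumerate}

\end{document}
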